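\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\scalp}[2]{\langle#1|#2\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Real}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Hierarchical localization by a trace bound]{Localization in the Hierarchical Anderson Model by a Trace Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Kritchevski's localization
theorem for the hierarchical Anderson model. Outside an explicit null
set of energies, the spectrum is exhausted by spectral projections of
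finite trace.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of the localization
theorem of Kritchevski \cite{K1}. We first describe the model, then
state the result and compare the argument with earlier ones. The
origins of the model can be found in \cite{D, Bo, M}.

A \emph{hierarchical structure} on a countably infinite set $X$ is a
sequence of partitions $(\cP_r)_{r\geq 0}$ of $X$, whose members are
called clusters of rank $r$, with three properties:
\begin{enumerate}
\item The clusters of rank $0$ are the singletons.
\item For each $r\geq 1$ there is an integer $n_r\geq 1$ such that
each cluster of rank $r$ consists of $n_r$ clusters of rank $r-1$.
\item Any two points lie in a common cluster.
\end{enumerate}
We write $Q_r(x)$ for the cluster of rank $r$ that contains $x$, and
$N_r$ for its cardinality, so that $N_0=1$ and $N_r=n_rN_{r-1}$. Given
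numbers $p_r>0$ with $\sum_{r\geq 1}p_r=1$, the \emph{hierarchical
Laplacian} on $l^2(X)$ is
$$\Delta:=\sum_{r=1}^{\infty}p_rE_r,\qquad
(E_r\psi)(x):=\frac{1}{N_r}\sum_{y\in Q_r(x)}\psi(y).$$

For $\omega\in\Omega:=\Real^X$, let $V_\omega$ be the operator of
multiplication by $\omega$. Since $\Delta$ is bounded,
$$H_\omega:=\Delta+V_\omega$$
is self-adjoint on the domain of $V_\omega$. Drawing $\omega$ from a
Borel probability measure $\Prob$ on $\Omega$ gives the
\emph{hierarchical Anderson model}. Let $m$ be Lebesgue measure on
$\Real$. We call $\Prob$ \emph{conditionally a.c.} if, for each
$x\in X$, the conditional law of $\omega(x)$ given
$(\omega(y))_{y\neq x}$ is almost surely absolutely continuous with
respect to $m$.

With $\sigma_{\rm ac}$ and $\sigma_{\rm cont}$ standing for the
absolutely continuous and the continuous spectrum, we shall prove:

\begin{thm}\label{main}
Suppose that for some $\alpha>1/2$,
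\begin{equation}\label{hyp}
C:=\sum_{r=1}^{\infty}p_rN_{r-1}^{\alpha}<\infty.
\end{equation}
Then: \newline
{\rm (1)} $\sigma_{\rm ac}(H_\omega)=\emptyset$ for every
$\omega\in\Omega$. \newline
{\rm (2)} $\sigma_{\rm cont}(H_\omega)=\emptyset$ almost surely,
whenever $\Prob$ is conditionally a.c.
\end{thm}

\noindent{\bf Remark 1.} The main theorem of \cite{K1} has the same two
conclusions. Its hypothesis is that $\sum u_r^{-1}<\infty$ and
$\sum p_rN_{r-1}u_{r-1}u_r<\infty$ for some sequence $u_r>0$. The first
condition forces $u_r\geq 1$ for large $r$, and the second then gives
\eqref{hyp} with $\alpha=1$. Thus Theorem \ref{main} contains that
theorem in full. In particular, the $n_r$ may be unbounded or equal to
$1$. If $n_r=n\geq 2$ and $p_r$ is comparable to $\rho^{-r}$, the
spectral dimension is ${\rm d}=2\log n/\log\rho$, and \eqref{hyp} holds
for some $\alpha>1/2$ exactly when ${\rm d}<4$.

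\smallskip
\noindent{\bf Remark 2.} Localization was first proved by Molchanov
\cite{M}, for Cauchy potentials in any spectral dimension. For general
distributions, \cite{K1} was followed by \cite{K2}, which reaches
${\rm d}<4$. Von Soosten and Warzel \cite[Appendix C]{vSW1} extended
that argument to all finite ${\rm d}$, for $n_r=2$ and i.i.d.\
potentials with a bounded density. We do not recover the range
${\rm d}\geq 4$. All these proofs cut $\Delta$ off at rank $r$, control
the Green function by a recursion in $r$, let $r\to\infty$, and apply
the Simon--Wolff criterion \cite{SW}. The proof below needs none of
these four steps. Part (1) alone was obtained in \cite{vSW2} from the
Kato--Rosenblum theorem, even without \eqref{hyp}. We do not use that
theorem either.

\smallskip
\noindent{\bf Remark 3.} Several ingredients are borrowed. Cutting $X$
into finite shells around one site is the idea of \cite{vSW2}, which
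follows Simon and Spencer \cite{SS}. Proposition \ref{null} rests on
the classical fact that $\sum a_j^2/(e-e_j)^2$ converges for a.e.\ $e$
when $\sum\abs{a_j}<\infty$. This fact underlies Howland's perturbation
theory of dense point spectra \cite{H}, and Molchanov's matrix estimate
used in \cite{K1} is a quantitative form of it. Discarding a null set
of energies by averaging over one parameter goes back to Kotani
\cite{Ko} and to \cite{SW}. The step that we have not seen in earlier
work on the model is the trace bound of Theorem \ref{trace}, which
gives both parts of Theorem \ref{main}.

\section{The Laplacian on a shell}

In this section we show that a shell is coupled to the rest of $X$
through a single small vector.

Fix $x\in X$ and $\omega\in\Omega$, and put $Q_r:=Q_r(x)$. The
\emph{shells} around $x$ are the sets
$$S_r:=Q_r\setminus Q_{r-1},\qquad r\in J:=\set{r\geq 1: n_r\geq 2}.$$
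Together with $\set{x}$ they partition $X$. Let $A_r$ be the
compression of $H_\omega$ to $l^2(S_r)\subset l^2(X)$. It is a finite
Hermitian matrix that does not involve $\omega(x)$. We write $\one_S$
for the indicator function of a set $S$, and define
$$b_r:=\sum_{s\geq r}p_s\sqrt{N_{s-1}}.$$

\begin{prop}\label{shell}
Assume \eqref{hyp}. Then: \newline
{\rm (1)} $\sum_{r\in J}\sqrt{b_r}<\infty$. \newline
{\rm (2)} For each $r\in J$ there is $v_r\in l^2(X)$ with
$\norm{v_r}\leq b_r/N_r$ such that
\begin{equation}\label{leak}
H_\omega\psi=A_r\psi+\scalp{\one_{S_r}}{\psi}\,v_r,
\qquad\psi\in l^2(S_r).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{hyp}, $b_r\leq CN_{r-1}^{1/2-\alpha}$. If $r$ is the $k$th
element of $J$, then $N_{r-1}\geq 2^{k-1}$. This gives (1).

Let $\psi\in l^2(S_r)$. The shell $S_r$ is a union of clusters of rank
$r-1$, so $E_s\psi$ is supported in $S_r$ for $s<r$, as is
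$V_\omega\psi$. For $s\geq r$ we have
$E_s\psi=N_s^{-1}\scalp{\one_{S_r}}{\psi}\one_{Q_s}$. Hence
\eqref{leak} holds with
$$v_r:=\sum_{s\geq r}\frac{p_s}{N_s}\one_{Q_s\setminus S_r}.$$
Since $Q_r\setminus S_r=Q_{r-1}$, and $N_r\leq N_{s-1}\leq N_s$ for
$s>r$,
\[
N_r\norm{v_r}\leq p_r\sqrt{N_{r-1}}
+\sum_{s>r}p_s\frac{N_r}{\sqrt{N_s}}\leq b_r. \qedhere
\]
\end{proof}

\section{Proof of the localization theorem}

We keep the notation of Section 2 and assume \eqref{hyp}. We begin by
defining a null set of energies from the matrices $A_r$. A trace
computation then confines the continuous spectrum to this set, and
averaging over $\omega(x)$ finishes the proof.

Let $(\psi_{r,j})_j$ be an orthonormal eigenbasis of $A_r$, with
eigenvalues $e_{r,j}$, and put
$c_{r,j}:=\abs{\scalp{\one_{S_r}}{\psi_{r,j}}}$. For $e\in\Real$ define
\begin{equation}\label{W}
W_\omega(e):=\sum_{r\in J}\frac{b_r}{N_r^2}
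\norm{(A_r-e)^{-1}\one_{S_r}}^2
=\sum_{r\in J}\frac{b_r}{N_r^2}\sum_j\frac{c_{r,j}^2}{(e-e_{r,j})^2},
\end{equation}
with $W_\omega(e):=\infty$ if $e$ is one of the $e_{r,j}$. The first
expression shows that $W_\omega(e)$ is a Borel function of $(\omega,e)$
that does not depend on $\omega(x)$. Set
$$Z_\omega:=\set{e\in\Real: W_\omega(e)=\infty}.$$

\begin{prop}\label{null}
For every $\omega\in\Omega$, $m(Z_\omega)=0$.
\end{prop}

\begin{proof}
Put $a_{r,j}:=\sqrt{b_r}\,c_{r,j}/N_r$. As
$\sum_jc_{r,j}^2=\abs{S_r}$, the Cauchy--Schwarz inequality gives
$\sum_jc_{r,j}\leq\abs{S_r}\leq N_r$. Therefore
$$\int_\Real\sum_{r,j}\min\set{1,\frac{a_{r,j}^2}{(e-e_{r,j})^2}}de
=4\sum_{r,j}a_{r,j}\leq 4\sum_{r\in J}\sqrt{b_r}<\infty.$$
So for a.e.\ $e$ the series under the integral converges and $e$ is
none of the $e_{r,j}$. For such $e$ only finitely many of the minima
equal $1$, and hence $W_\omega(e)<\infty$.
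\end{proof}

Let $\mu^\omega_\varphi$ denote the spectral measure of $H_\omega$ for
a vector $\varphi$. The heart of the proof is the following bound.

\begin{thm}\label{trace}
Let $\omega\in\Omega$, $0<M<\infty$ and $B:=\set{e:W_\omega(e)\leq M}$.
Then
\begin{equation}\label{tracebound}
\tr\one_B(H_\omega)\leq 1+M\sum_{r\in J}b_r<\infty.
\end{equation}
Consequently, for every $\varphi\in l^2(X)$, the continuous part of
$\mu^\omega_\varphi$ is concentrated on $Z_\omega$.
\end{thm}

\begin{proof}
By \eqref{leak},
$(H_\omega-e_{r,j})\psi_{r,j}=\scalp{\one_{S_r}}{\psi_{r,j}}v_r$.
Taking the spectral measures of both sides, we get
$$(e-e_{r,j})^2\,d\mu^\omega_{\psi_{r,j}}(e)
=c_{r,j}^2\,d\mu^\omega_{v_r}(e).$$
No $e_{r,j}$ lies in $B$, so we may divide by $(e-e_{r,j})^2$ there.
Each term of the sum over $r$ in \eqref{W} is at most $M$ on $B$, so
$$\sum_j\mu^\omega_{\psi_{r,j}}(B)
=\int_B\sum_j\frac{c_{r,j}^2}{(e-e_{r,j})^2}\,d\mu^\omega_{v_r}(e)
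\leq\frac{MN_r^2}{b_r}\norm{v_r}^2\leq Mb_r.$$
The vector $\delta_x:=\one_{\set{x}}$ and the $\psi_{r,j}$ form an
orthonormal basis of $l^2(X)$. Computing the trace in this basis gives
\eqref{tracebound}, where the sum is finite by Proposition
\ref{shell}\,(1).

A projection of finite trace has finite rank. The range of
$\one_B(H_\omega)$ is thus a finite-dimensional reducing subspace, and
so it is spanned by eigenvectors of $H_\omega$. Hence the continuous
part of $\mu^\omega_\varphi$ gives no weight to $B$. The sets $B$ with
$M=1,2,\dots$ exhaust $\Real\setminus Z_\omega$.
\end{proof}

The last ingredient is the standard spectral averaging principle (see
\cite{SW}), whose short proof we include.

\begin{prop}\label{average}
Let $H$ be a self-adjoint operator, $\varphi$ a unit vector, and
$\nu_t$ the spectral measure of $H+t\scalp{\varphi}{\cdot}\varphi$ for
$\varphi$. If $Z$ is a Borel set with $m(Z)=0$, then $\nu_t(Z)=0$ for
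$m$-a.e.\ $t$.
\end{prop}

\begin{proof}
Let $I=[e-\eta,e+\eta]$ with $\eta>0$, and
$F_t:=\int(\lambda-e-i\eta)^{-1}d\nu_t(\lambda)$. The resolvent
identity gives $F_t=(t-w)^{-1}$, where $w:=-1/F_0$ has positive
imaginary part. Hence
$$\int_\Real\nu_t(I)\,dt\leq 2\eta\int_\Real\im F_t\,dt
=2\pi\eta=\pi m(I).$$
Now cover $Z$ by intervals of arbitrarily small total length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The absolutely continuous part of any $\mu^\omega_\varphi$ is
concentrated on $Z_\omega$ by Theorem \ref{trace}, so it vanishes by
Proposition \ref{null}. This is (1).

For (2), freeze all $\omega(y)$ with $y\neq x$. Then $Z_\omega$ is a
fixed null set, and
$H_\omega=H+\omega(x)\scalp{\delta_x}{\cdot}\delta_x$ with $H$ fixed.
By Proposition \ref{average},
\begin{equation}\label{zero}
\mu^\omega_{\delta_x}(Z_\omega)=0
\end{equation}
for $m$-a.e.\ value of $\omega(x)$. The left side is measurable in
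$\omega$, because $W$ is jointly Borel and
$\omega\mapsto\mu^\omega_{\delta_x}$ is weakly continuous (the finitely
supported functions are a common core for all $H_\omega$). Since
$\Prob$ is conditionally a.c., Fubini's theorem shows that \eqref{zero}
holds almost surely. By Theorem \ref{trace}, $\mu^\omega_{\delta_x}$ is
then pure point. The site $x$ was arbitrary and $X$ is countable, so
almost surely every $\delta_x$ lies in the pure point subspace of
$H_\omega$. That subspace is therefore all of $l^2(X)$.
\end{proof}

\end{document}
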